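\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\wt}[1]{\widehat{#1}}
\setlist[enumerate]{label=(\roman*),itemsep=3pt}
\setlist[itemize]{itemsep=3pt}
\title{Square-free words from lists of size three, without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a computer-free proof that every sequence of lists of size three is
respected by at least $(5/4)^n$ square-free words of length $n$, so that the
Thue choice number of the path is three. Rosenfeld recently proved this bound,
up to a constant factor, by a computation on about $4\cdot10^8$ states.

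We also count words with weights, but we spread the loss caused by a minimal
square over all its factors that are at least as long as its period. This is
economical enough that the weight of a word can be read from its longest
ternary suffix, in a table of twelve rows.
\end{abstract}

\section{Introduction}
A nonempty word of the form $xx$ is a \emph{square}, of \emph{period} $|x|$,
and a word with no such factor is \emph{square-free}. Thus $murmur$ is a square
and $rumour$ is square-free. Thue showed that three letters suffice to write an
infinite square-free word~\cite{Thue}. In the list version of his problem, we
are given sets of letters $L=(L_i)_{i\ge1}$, and we want a square-free word $w$
that \emph{respects} $L$, meaning that each $w_i$ lies in $L_i$. The least list
size that always allows an infinite such word is the \emph{Thue choice number
of the path}, $\pi_{\mathrm{ch}}(P)$. We refer to Wood~\cite{Wood} for its place
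in the theory of nonrepetitive colourings.

The bound $\pi_{\mathrm{ch}}(P)\le4$ is due to Grytczuk, Przyby{\l}o and
Zhu~\cite{GPZ}, with shorter proofs in~\cite{GKM,R20}. Rosenfeld proved that
lists of size three suffice, first inside an alphabet of four
letters~\cite{R22} and then in general~\cite{R26}, where he obtained
$c(5/4)^n$ words of length $n$ for an absolute constant $c>0$. We give a new
proof of this last theorem, with $c=1$.

\begin{theorem}\label{thm:main}
Let $L$ be a sequence of lists of size at least three. For every $n\ge0$, at
least $(5/4)^n$ square-free words of length $n$ respect $L$. Consequently some
infinite square-free word respects $L$, and $\pi_{\mathrm{ch}}(P)=3$.
\end{theorem}

As in~\cite{R22,R26}, we bound the growth of a weighted count of words, a
method that goes back to Kolpakov~\cite{Kolpakov} and Shur~\cite{Shur09}.
In~\cite{R26}, the loss of a word $yxx$ is charged to the single word $yx$.
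This is only affordable when $|x|>21$. The shorter squares are handled by
weights on $405\,488\,434$ states, whose computation takes $18$ hours on $40$
threads. To our knowledge, that is the only earlier proof.

Our main change is the charging rule. If $xx$ contains no shorter square, then
each of its factors of length at least $|x|$ determines $|x|$, and hence
determines how the square continues. So we can charge the loss to about
$|x|^2/2$ factors, and no factor is charged twice. The weights then only have
to exclude the \emph{ternary} squares of period at most $10$. These were
described by Shur~\cite{Shur10} using Pansiot's encoding~\cite{Pansiot}, and we
borrow his description. Paying for a repetition while it is being written is
close in spirit to the potential functions of Miller~\cite{Miller} and of Bui
and Rosenfeld~\cite{BR}, but we do not know an earlier use of this rule. The
proof below does not rely on any of these results.

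Section~\ref{sec:count} reduces the theorem to two conditions on weights and
payments. Section~\ref{sec:weights} defines the weights.
Section~\ref{sec:local} defines the payments and checks the first condition,
and Section~\ref{sec:squares} checks the second. Section~\ref{sec:open} lists
two questions.

\section{A counting argument with shared losses}\label{sec:count}
A square is \emph{minimal} if it contains no shorter square. The
\emph{conjugates} of a word are its cyclic shifts. We start with an elementary
fact, which is presumably folklore.

\begin{lemma}\label{lem:period}
If $xx$ is a minimal square, then every factor of $xx$ of length at least $|x|$
has least period~$|x|$.
\end{lemma}
\begin{proof}
Such a factor begins with a conjugate $y$ of $x$. If it had a smaller period,
some nonempty proper prefix of $y$ would also be a suffix of $y$. The shortest
such prefix $u$ does not overlap itself, so $y=utu$. Then $tuu$ is a conjugate
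of $x$, hence a factor of $xx$, contrary to minimality.
\end{proof}

Put $\beta=5/4$, and fix lists of size exactly three. Following~\cite{R26}, we
put a fixed prefix in front of all words: let $\rho$ consist of four distinct
letters that lie in no list. Let $f$ be a weight function on the words
beginning with $\rho$, such that $0\le f\le f(\rho)$ and $f(\rho)>0$. Set
$S_0=\{\rho\}$, and split the set
\[
 \{va: v\in S_n,\ a\in L_{n+1},\ f(va)>0\}
\]
into the set $S_{n+1}$ of its square-free words and the set $Z_{n+1}$ of the
others, which we call \emph{failures}. Write $S=\bigcup_n S_n$.

Every square in a failure $z$ is a suffix of $z$. Let $xx$ be the shortest one,
which is minimal, and let $q=|x|$. For $0\le r\le q$, let $z_r$ be $z$ without
its last $q-r$ letters. Thus $z_r$ ends with the first $q+r$ letters of $xx$.
No letter of $\rho$ occurs in $xx$, so $z_0,\ldots,z_{q-1}\in S$. We keep this
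notation throughout.

Each $v\in S$ will make a \emph{payment} $g(v,m)\ge0$ for each integer $m\ge1$,
which one should think of as attached to its suffix of length $m$. The failure
$z$ \emph{receives}
\begin{equation}\label{eq:receive}
 R(z)=\sum_{r=0}^{q-1}\beta^{q-1-r}\sum_{m=q}^{q+r}g(z_r,m).
\end{equation}

\begin{theorem}\label{thm:criterion}
Suppose that
\begin{enumerate}
\item\label{item:local}
$\sum_{a\in L_{n+1}}f(va)\ge\beta f(v)+\sum_m g(v,m)$ for all $n\ge0$ and
$v\in S_n$;
\item\label{item:receive}
$R(z)\ge f(z)$ for every failure $z$.
\end{enumerate}
Then $|S_n|\ge\beta^n$ for all $n\ge0$.
\end{theorem}
\begin{proof}
We first show that a pair $(v,m)$ appears in~\eqref{eq:receive} for at most one
failure $z$. By Lemma~\ref{lem:period}, $q$ is the least period of the suffix
of $v$ of length $m$. The word $z$ is then obtained by continuing $v$ with
period $q$ until a square first appears. So $(v,m)$ determines $z$.

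Write $\wt U=\sum_{v\in U}f(v)$ and $G_n=\sum_{v\in S_n}\sum_m g(v,m)$. If
$z\in Z_{n+1}$ and $z_r\in S_k$, then
$\beta^{-n-1}\beta^{q-1-r}=\beta^{-k-1}$. Hence~\ref{item:receive} and the
previous paragraph give, for every $N$,
\[
 \sum_{n<N}\beta^{-n-1}\wt Z_{n+1}\le\sum_{k<N}\beta^{-k-1}G_k.
\]
By~\ref{item:local}, $\wt S_{n+1}+\wt Z_{n+1}\ge\beta\wt S_n+G_n$. We multiply
this by $\beta^{-n-1}$ and sum over $n<N$ to obtain
$\beta^{-N}\wt S_N\ge\wt S_0=f(\rho)$. Since $\wt S_N\le f(\rho)|S_N|$, the
result follows.
\end{proof}

\section{Ternary suffixes and their weights}\label{sec:weights}
From now on, $a,b,c,d$ stand for distinct letters when they are used to spell
a word.

Let $t=t_1\cdots t_k$ be a word on at most three letters, in which adjacent
letters differ. Its \emph{code}~\cite{Pansiot} is the binary word of length
$k-2$ whose $i$th symbol is $0$ if $t_{i+2}=t_i$, and $1$ otherwise. For
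example, $abacab$ has code $0101$. A code is \emph{valid} if it has none of the
factors
\begin{equation}\label{eq:forbidden}
 00,\quad 1111,\quad 01010,\quad 110110110,\quad 1011011011,\quad 11101110111.
\end{equation}
Up to a small change in this list, the next lemma and its proof come
from~\cite{Shur10}.

\begin{lemma}\label{lem:ternary}
The code of a minimal square $xx$ on at most three letters, with period
$2\le q\le10$, is not valid.
\end{lemma}
\begin{proof}
If $q\le4$, then $x$ is a conjugate of $ab$, $abc$ or $abac$, and the code of
$xx$ contains $00$, $1111$ or $01010$. Let $q\ge5$. The code of
$\cdots xxx\cdots$ has period $q$, and its factors of length at most $q-1$ all
occur in the code of $xx$. So we may assume that it avoids $00$ and $1111$, and
that one period reads $01^{e_1}\cdots01^{e_k}$ with $e_i\in\{1,2,3\}$.

Each $0$ marks a factor $aba$. Label it by $(a,b,c)$, where $c$ is the third
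letter. The next $0$ has label $(a,c,b)$, $(c,b,a)$ or $(b,a,c)$, according as
it comes after one, two or three $1$'s. So $e_1,\ldots,e_k$ act as
transpositions, and their product is the identity. As $2k\le q\le10$, we have
$k\in\{2,4\}$.

If $k=2$, then $e_1=e_2\in\{2,3\}$. The code of $xx$ is then a factor of length
$10$ of $(011)^\infty$ or of length $14$ of $(0111)^\infty$, and contains one
of the last three words of~\eqref{eq:forbidden}. If $k=4$, then $q\ge8$ and
$\sum e_i\le6$. The product for $1,2,1,2$ is not the identity, so two
cyclically consecutive $e_i$ equal $1$. This gives $01010$.
\end{proof}

Let $v$ begin with $\rho$ and have no two equal adjacent letters. The
\emph{tail} of $v$ is its longest suffix on at most three letters. We write
$T(v)$ for the length of the tail and $s(v)$ for its code. The tail has exactly
three distinct letters, so $s(v)$ contains a $1$; we only consider such codes
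from now on. Note that $s(v)=1$ if and only if the last four letters of $v$ are
distinct.

We set
\[
 f(v)=F(s(v)),
\]
with $F$ as below, and we give weight $0$ to words with two equal adjacent
letters.

Put $F(s)=0$ if $s$ is not valid. A \emph{stem} is a valid code that equals $1$
or ends with $01$. Every valid code ending with $1$ is uniquely of the form
$u$, $u1$ or $u11$ with $u$ a stem, and its weight is given by the middle block
of Table~\ref{tab:weights}. For a code $s$ ending with $0$, put
\begin{equation}\label{eq:zero}
 F(s)=\tfrac45F(s1).
\end{equation}
Then $0\le f\le1000=f(\rho)$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}rl|rrr|rrr@{}}
\toprule
&stem $u$&$F(u)$&$F(u1)$&$F(u11)$&$F(u01)$&$F(u101)$&$F(u1101)$\\
\midrule
1&$1$&1000&965&536&1000&1000&1000\\
2&$01$&1000&984&560&700&1000&1000\\
3&$101$&1000&984&560&700&960&1000\\
4&$0101$, $10101$&700&875&590&0&990&1000\\
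5&$1101$, $01101$&1000&850&590&783&775&1000\\
6&$101101$&960&716&604&783&420&1000\\
7&${*}0101$&783&979&604&0&990&1000\\
8&${*}0101101$&990&716&604&783&420&1000\\
9&${*}101101101$&420&0&0&783&0&0\\
10&${*}1101101$&775&447&604&783&0&1000\\
11&${*}111011101$&775&447&0&783&775&0\\
12&${*}11101$&1000&800&460&783&775&775\\
\bottomrule
\end{tabular}
\caption{The weights. A star is any binary word, possibly empty, and each stem
uses the first row that it matches.}\label{tab:weights}
\end{table}

Every stem other than $1$ and $01$ has one, two or three $1$'s just before its
last $0$. These cases are covered by rows 3, 4, 7, by rows 5, 6, 8, 9, 10, and
by rows 11, 12, respectively. The zero entries are exactly the codes that are
not valid. The right block of the table is not part of the definition: it is
obtained by looking up $u01$, $u101$ and $u1101$ as stems.

\begin{lemma}\label{lem:extension}
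Let $v\in S_n$ and $s=s(v)$, and put $h(s)=1000-\max\{F(s0),F(s1)\}$. Then
\[
 \sum_{a\in L_{n+1}}f(va)\ge F(s0)+F(s1)+
 \begin{cases}
 h(s),&\text{if $L_{n+1}$ has a letter outside the tail of $v$},\\
 0,&\text{otherwise}.
 \end{cases}
\]
\end{lemma}
\begin{proof}
The two letters of the tail other than the last letter of $v$ give extensions
with codes $s0$ and $s1$. This proves the second case. Since $v$ is
square-free, a letter $d$ outside the tail gives a new tail of the form $abd$
or $babd$. Its code is $1$ or $01$, so $f(vd)=1000$. A list containing such a
letter has another letter that differs from the last letter of $v$. The sum is
then at least $1000+\min\{F(s0),F(s1)\}$, which is the first case.
\end{proof}

\section{Payments and the finite weight inequalities}\label{sec:local}
Put $\gamma_m=0$ for $m\le6$, and
\[
 \gamma_m=90\,\beta^{-m}+280\,\beta^{-2m}\qquad(m\ge7).
\]
Truncated to two decimals, $\gamma_7,\ldots,\gamma_{11}$ are $31.18$, $22.98$,
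$17.12$, $12.89$, $9.79$.

Roughly speaking, each word pays $\gamma_m$ at $m$, but some words that have
only one useful ternary extension leave the bill to their successor. Call $v$
\emph{idle} if it ends with a word of the form $aba$ or $abacab$, that is, if
$s(v)$ ends with $0$ or $0101$. Writing $v^-$ for $v$ without its last letter,
let
\[
 \lambda(v)=
 \begin{cases}
 0,&\text{if $v$ is idle},\\
 1+\beta=9/4,&\text{if $v$ is not idle and $v^-$ ends with some $aba$},\\
 1+\beta+\beta^2=61/16,&\text{if $v$ is not idle and $v^-$ ends with some $abacab$},\\
 1,&\text{otherwise}.
 \end{cases}
\]
This only depends on the last seven letters of $v$. Call $v$ \emph{rich} if
$s(v)=1$ and $\lambda(v)=1$. Equivalently, $v$ ends with four distinct letters,
but not with a word of the form $abacabd$.

For $v\in S_n$, we define $g(v,m)$ as the sum of three kinds of payments.
\begin{itemize}
\item The \emph{regular} payment is $\lambda(v)\gamma_m$, at every
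$m\ge\min\{11,T(v)+2\}$.
\item The \emph{exit} payment is $h(s(v))$ at $m=T(v)+1$. It is made only if
$L_{n+1}$ has a letter outside the tail of $v$.
\item The \emph{bonus} is $100$ at $m=5$ and $285$ at $m=6$. It is paid only if
$v$ is rich.
\end{itemize}

\begin{proposition}\label{prop:local}
Condition~\ref{item:local} of Theorem~\ref{thm:criterion} holds.
\end{proposition}
\begin{proof}
Let $s=s(v)$, which is valid. Lemma~\ref{lem:extension} covers the exit
payment. So it suffices to show that $\beta F(s)$, the regular payments and the
bonus add up to at most $F(s0)+F(s1)$. If $s$ ends with $0$, then $v$ is idle
and this follows from~\eqref{eq:zero}.

For $k\ge7$ we have
$\sum_{m\ge k}\gamma_m=450\,\beta^{-k}+\frac{7000}9\beta^{-2k}$. As
$T(v)=|s|+2$, the regular payments total at most $\lambda(v)E(s)$, where
\[
 E(s)=129,\ 98,\ 75,\ 58,\ 45\qquad\text{for}\qquad
 |s|\le3,\ |s|=4,\ |s|=5,\ |s|=6,\ |s|\ge7.
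\]
For $s=u$, $u1$ and $u11$, with $u$ a stem, it is therefore enough to check
\begin{align}
 \tfrac54F(u)+\lambda E(u)&\le\tfrac45F(u01)+F(u1),\label{eq:A}\\
 \tfrac54F(u1)+\lambda' E(u1)&\le\tfrac45F(u101)+F(u11),\label{eq:B}\\
 \tfrac54F(u11)+E(u11)&\le\tfrac45F(u1101).\label{eq:C}
\end{align}
Here $(\lambda,\lambda')=(0,\frac{61}{16})$ in rows 4 and 7, and
$(\lambda,\lambda')=(\frac94,1)$ in the other rows, with one exception. For
$u=1$ we replace $\lambda E(u)$ by $514$: a rich word pays at most $129+385$,
and any other word with code $1$ pays at most $\frac{61}{16}\cdot129<514$.
Table~\ref{tab:check} gives the two sides of each inequality, for the shortest
stem of each row.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{@{}r@{\qquad}r@{${}\le{}$}l@{\qquad}r@{${}\le{}$}l@{\qquad}r@{${}\le{}$}l@{}}
\toprule
row&\multicolumn{2}{c}{\eqref{eq:A}}&\multicolumn{2}{c}{\eqref{eq:B}}&\multicolumn{2}{c}{\eqref{eq:C}}\\
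\midrule
1&1764&1765&1335.25&1336&799&800\\
2&1540.25&1544&1359&1360&798&800\\
3&1540.25&1544&1328&1328&775&800\\
4&875&875&1379.6875&1382&795.5&800\\
5&1470.5&1476.4&1137.5&1210&795.5&800\\
6&1330.5&1342.4&940&940&800&800\\
7&978.75&979&1395.3125&1396&800&800\\
8&1338.75&1342.4&940&940&800&800\\
9&626.25&626.4&\multicolumn{2}{c}{--}&\multicolumn{2}{c}{--}\\
10&1070&1073.4&603.75&604&800&800\\
11&1070&1073.4&603.75&620&\multicolumn{2}{c}{--}\\
12&1418.75&1426.4&1058&1080&620&620\\
\bottomrule
\end{tabular}
\caption{The weight inequalities. A dash marks a code that is not
valid.}\label{tab:check}
\end{table}

\section{Paying for the squares}\label{sec:squares}
Fix a failure $z$, with $x$, $q$ and $z_r$ as in Section~\ref{sec:count}. We
show that $R(z)\ge1000$. Since $f(z)>0$, we have $q\ge2$. If $x$ has at most
three distinct letters, then $xx$ lies in the tail of $z$, whose code is valid.
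So Lemma~\ref{lem:ternary} gives
\begin{equation}\label{eq:four}
 \text{if $q\le10$, then $x$ has at least four distinct letters.}
\end{equation}
In particular $q\ge4$. For $0\le r<q$, put
\[
 p_r=\beta^{q-1-r}(\gamma_q+\cdots+\gamma_{q+r}),
\]
and note that $p_{r-1}\le\beta p_r$ for $1\le r<q$.

\begin{lemma}\label{lem:regular}
The terms of~\eqref{eq:receive} with $m\ge7$ add up to at least
$\sum_{r<q}\lambda(z_r)p_r$.
\end{lemma}
\begin{proof}
We show that $g(z_r,m)\ge\lambda(z_r)\gamma_m$ whenever $m\ge\max\{7,q\}$. We
may assume that $z_r$ is not idle and makes no regular payment at $m$. Then
$q\le m\le10$ and $m\le T(z_r)+1$. The word $z_r$ ends with a conjugate of $x$,
so~\eqref{eq:four} gives $T(z_r)<q$. Hence $m=q=T(z_r)+1$.

The first letter of this conjugate is therefore outside the tail of $z_r$. It
is also the next letter of $z$, so it lies in the next list, and $z_r$ makes an
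exit payment at $m$. The code $s$ of $z_r$ has length $m-3\ge4$ and ends with
neither $0$ nor $0101$. Thus $F(s1)\le850$ by Table~\ref{tab:weights}, and
$F(s0)\le800$ by~\eqref{eq:zero}. It follows that
$h(s)\ge150>\frac{61}{16}\gamma_7\ge\lambda(z_r)\gamma_m$.
\end{proof}

\begin{proposition}\label{prop:long}
If $q\ge7$, then $R(z)\ge1000$.
\end{proposition}
\begin{proof}
The words $z_0$ and $z_q$ have the same last seven letters, so we read the
indices modulo $q$. All the $z_r$ have positive weight, so none ends with a
word of the form $abab$ or $abacaba$. Hence two consecutive words are both idle
exactly when the second ends with some $abacab$, and three consecutive words
are never all idle. The cycle of indices thus splits into blocks
$r-k,\ldots,r$ with $k\in\{0,1,2\}$, in which $z_r$ is the only word that is
not idle, and $\lambda(z_r)=\sum_{i=0}^k\beta^i$.

Put $y=\beta^{-q}<0.21$. Since $\gamma_{m+1}\le\gamma_m/\beta$ for $m\ge7$, and
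$5y(1-y)<1$, we have
\[
 p_{q-1}\le5(1-y)\gamma_q\le\gamma_q/y=\beta p_0.
\]
So $p_{r-1}\le\beta p_r$ holds all around the cycle, and each block satisfies
$\lambda(z_r)p_r\ge p_{r-k}+\cdots+p_r$. By Lemma~\ref{lem:regular}, and
summing geometric series,
\begin{align*}
 R(z)\ge\sum_{r<q}p_r&=4\sum_{i=0}^{q-1}(\beta^{q-i}-1)\gamma_{q+i}\\
 &=1000(1-y^2)-1800y(1-y)+\tfrac{140000}{61}\,y(1-y^3)-\tfrac{28000}{9}\,y^2(1-y^2)\\
 &\ge1000+y(495-2312y)\ge1000.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:short}
If $4\le q\le6$, then $R(z)\ge1000$.
\end{proposition}
\begin{proof}
By~\eqref{eq:four}, no $z_r$ ends with a word of the form $abacab$. This has
two consequences. First, for $1\le r<q$, the word $z_r$ is rich as soon as it
ends with four distinct letters. Second, if $z_r$ is idle and $r\le q-2$, then
$\lambda(z_{r+1})=1+\beta$, so that $\lambda(z_{r+1})p_{r+1}\ge p_r+p_{r+1}$.
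By Lemma~\ref{lem:regular}, the terms with $m\ge7$ thus contribute at least
$p_0+\cdots+p_{q-2}$. We add payments made at $m=5$ and $m=6$.

\medskip\noindent\emph{Case $q=4$.}
The words $z_1,z_2,z_3$ are rich, so
$R(z)\ge100\beta^2+385\beta+385>1000$.

\medskip\noindent\emph{Case $q=5$.}
Here $p_2+p_3>116$, so we need another $884$. If $x$ has five distinct letters,
then $z_1,\ldots,z_4$ are rich and each contributes at least $385$. Otherwise
$x$ is a conjugate of $abacd$. Let $z_j$ end with $bacd$, and read indices
modulo $5$. Then $z_j$ is rich if $j\ne0$. The word $z_{j+1}$ ends with $bacda$
and is followed by $b$, so it makes the exit payment $h(11)=200$ at $m=5$. The
word $z_{j+2}$ ends with $acdab$, so it is rich. These payments contribute at
least
\[
 \begin{cases}
 200\beta^3+385\beta^2>992,&j=0,\\
 385(1+\beta^2)>986,&j\in\{1,2,4\},\\
 385\beta+200+100\beta^4>925,&j=3.
 \end{cases}
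\]

\medskip\noindent\emph{Case $q=6$.}
Here $p_1,\ldots,p_5$ are at least $76$, $105$, $111$, $105$, $93$, so the
terms with $m\ge7$ contribute at least $397$. If a letter occurs three times in
$x$, then $x$ is a conjugate of $abacad$. Three of the $z_r$ then make the exit
payment $h(010)=300$ at $m=6$, which is enough.

Otherwise, view $x$ as a cycle with six edges. At most two letters are
repeated, and each of them occurs twice. At least two edges contain an
occurrence of every repeated letter. This is clear if at most one letter is
repeated. If two are, then at most four edges meet the two remaining positions,
and any other edge joins the two repeated letters. The four positions outside
such an edge carry distinct letters, so two of $z_0,\ldots,z_5$ end with four
distinct letters. If both are rich, then $R(z)\ge397+285(1+\beta)>1000$.

If one of them is not rich, it is $z_0$, which ends with $abacabd$. Then
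$x=bacabd$, the word $z_3$ is rich, and $\lambda(z_2)=\lambda(z_5)=9/4$. Using
Lemma~\ref{lem:regular} directly,
\[
 R(z)\ge\tfrac94(105+93)+111+285\beta^2>1001.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep three letters in each list. By Propositions~\ref{prop:local},
\ref{prop:long} and~\ref{prop:short}, both conditions of
Theorem~\ref{thm:criterion} hold, so $|S_n|\ge(5/4)^n$. Removing $\rho$ from
the words of $S_n$ gives the required words. K\"onig's lemma then provides an
infinite square-free word respecting $L$. Finally, every binary word of length
four contains a square, so $\pi_{\mathrm{ch}}(P)=3$.
\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{The worst lists.}
Rosenfeld conjectures that identical lists minimize the number of square-free
words of each length~\cite{R22,R26}. This would give the growth rate
$1.3017\ldots$ in place of $5/4$. Our weights agree with the conjecture, since
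in Lemma~\ref{lem:extension} the worst list is the set of letters of the tail.
Can the numbers of words be compared directly?

\paragraph{Other repetitions.}
Theorem~\ref{thm:criterion} uses little about squares beyond
Lemma~\ref{lem:period}. Does the same sharing of losses remove the computer
from the theorem of Bui and Rosenfeld~\cite{BR} on cube-free words with lists
of size two?

\begin{thebibliography}{99}
\bibitem{BR}
V.~Bui and M.~Rosenfeld.
There exist infinite cube-free words over any sequence of binary alphabets.
arXiv:2512.03670, 2025.

\bibitem{GKM}
J.~Grytczuk, J.~Kozik and P.~Micek.
New approach to nonrepetitive sequences.
\emph{Random Structures Algorithms} 42 (2013), 214--225.

\bibitem{GPZ}
J.~Grytczuk, J.~Przyby{\l}o and X.~Zhu.
Nonrepetitive list colourings of paths.
\emph{Random Structures Algorithms} 38 (2011), 162--173.

\bibitem{Kolpakov}
R.~Kolpakov.
Efficient lower bounds on the number of repetition-free words.
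\emph{J. Integer Seq.} 10 (2007), Article 07.3.2.

\bibitem{Miller}
J.~S. Miller.
Two notes on subshifts.
\emph{Proc. Amer. Math. Soc.} 140 (2012), 1617--1622.

\bibitem{Pansiot}
J.-J. Pansiot.
\`A propos d'une conjecture de F.~Dejean sur les r\'ep\'etitions dans les mots.
\emph{Discrete Appl. Math.} 7 (1984), 297--311.

\bibitem{R20}
M.~Rosenfeld.
Another approach to non-repetitive colorings of graphs of bounded degree.
\emph{Electron. J. Combin.} 27 (2020), P3.43.

\bibitem{R22}
M.~Rosenfeld.
Avoiding squares over words with lists of size three amongst four symbols.
arXiv:2104.09965, 2021.

\bibitem{R26}
M.~Rosenfeld.
Avoiding squares over words with lists of size three.
arXiv:2611.26768, 2026.

\bibitem{Shur09}
A.~M. Shur.
Two-sided bounds for the growth rates of power-free languages.
In \emph{Developments in Language Theory}, LNCS 5583, Springer, 2009, 466--477.

\bibitem{Shur10}
A.~M. Shur.
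On ternary square-free circular words.
\emph{Electron. J. Combin.} 17 (2010), R140.

\bibitem{Thue}
A.~Thue.
\"Uber unendliche Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. I Mat. Nat. Kl.} 7 (1906), 1--22.

\bibitem{Wood}
D.~R. Wood.
Nonrepetitive graph colouring.
\emph{Electron. J. Combin.} (2021), Dynamic Survey DS24.
\end{thebibliography}

\end{document}
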